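# A short proof of de Jeu's regulator theorem for $K_4$ and $K_6$ of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Jeu described the image of Beilinson's regulator on $K_4^{(3)}$ and $K_6^{(4)}$ of a curve over a number field in terms of polylogarithmic complexes. We replace the long regulator and boundary computations in his proof by the Leibniz rule for one family of relative cycles. The argument is the same in all weights, and it removes the error term from his boundary formula.

## 1. Results

Let $C$ be a smooth, proper, geometrically irreducible curve over a number field $k$, and let $F=k(C)$. The set $C(\mathbb C)$ includes all embeddings of $k$. All $K$-groups and multiplicative groups are tensored with $\mathbb Q$. We write $r$ for Beilinson's regulator and $\pi_m$ for the projection $\mathbb C\to\mathbb R(m)=i^m\mathbb R$.

For a field $E$ of characteristic zero, de Jeu [dJ95] defines spaces $M_m(E)$ spanned by symbols $[f]_m$, $f\neq0,1$. Here $M_1(E)=E^*$ and $[f]_1=1-f$. The maps $d[f]_m=[f]_{m-1}\otimes f$ give a complex, starting in degree 1,
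$$\mathcal M_{(n+1)}(E):\quad M_{n+1}(E)\to M_n(E)\otimes E^*\to M_{n-1}(E)\otimes\textstyle\bigwedge^2E^*\to\cdots .$$
Imposing $[f]_m+(-1)^m[1/f]_m=0$ for $m\ge2$ gives spaces $\widetilde M_m(E)$ and a quotient complex $\widetilde{\mathcal M}_{(n+1)}(E)$. It ends in $\bigwedge^{n+1}E^*$, with $d[f]_2=(1-f)\wedge f$. For $m\geq2$ one puts $[0]_m=[\infty]_m=0$, and $[1]_m$ is determined by $[1]_m=2^{m-1}([1]_m+[-1]_m)$.

Goncharov's complex $\Gamma'(E,n+1)$, for $n=2,3$, has the same shape as $\widetilde{\mathcal M}_{(n+1)}(E)$. Its groups $B_m(E)$ have generators $\{f\}_m$, and $B_2$ and $B_3$ are defined by explicit functional equations.

Fix $n\ge2$ and an element $\alpha=\sum_jc_j[f_j]_n\otimes g_j$ over $F$. **From now on, an unindexed $\sum$ means $\sum_jc_j$, with $f=f_j$, $g=g_j$ and $L=\log|f_j|$.** Thus $\alpha$ is a cocycle of $\mathcal M_{(n+1)}(F)$ if
$$\sum [f]_{n-1}\otimes f\wedge g=0. \tag{1}$$
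For a closed point $x\in C$, put
$$\delta_x\alpha=\sum\operatorname{ord}_x(g)\,[f(x)]_n\in\widetilde M_n(k(x)).$$
Lemma 3 shows that this is well defined. The group $H^2(\mathcal M_{(n+1)}(C))$ is the subgroup of $H^2(\mathcal M_{(n+1)}(F))$ killed by all $\delta_x$. The same definition applies to $\widetilde{\mathcal M}$, and to $\Gamma'$ with $\delta_x$ taking values in $B_n(k(x))$.

For any of the three complexes, let $R(\alpha)\in H^1(C(\mathbb C),\mathbb R(n))$ be the unique class such that, for every holomorphic 1-form $\omega$,
$$\int R(\alpha)\wedge\bar\omega=\sum\int\log|g|\,L^{n-2}\bigl(\log|1-f|\,dL-L\,d\log|1-f|\bigr)\wedge\bar\omega .$$

The main theorem of [dJ00] is the following (Theorems 5.4, 5.6 and Corollaries 5.5, 5.8; we use the numbering of the arXiv version).

**Theorem A.** *For $n=2,3$,*
$$r\bigl(K_{2n}^{(n+1)}(C)\bigr)=R\bigl(H^2(\Gamma'(C,n+1))\bigr)=R\bigl(H^2(\widetilde{\mathcal M}_{(n+1)}(C))\bigr)=R\bigl(H^2(\mathcal M_{(n+1)}(C))\bigr).$$

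We deduce it from a theorem on de Jeu's map $\varphi^2$ from $H^2(\mathcal M_{(n+1)}(F))$ to $K_{2n}^{(n+1)}(F)$. This map exists unconditionally for $n=2$, and for $n=3$ modulo $K_4^{(2)}(F)\cup K_2^{(2)}(F)$. For $n\ge4$ it exists under the Beilinson–Soulé conjecture. In each case, every representative of $\varphi^2(\alpha)$ is a *lift* of $\alpha$ in the sense of §2.1. The functions $p_n$ and the map $\varphi^1$ are recalled in §2.3 and §2.4.

**Theorem B.** *Let $n\ge2$, and let $\xi\in K_{2n}^{(n+1)}(F)$ be a lift of a cocycle $\alpha$. The following hold, with signs depending only on $n$.*

*(a) On a sufficiently small Zariski open subset of $C$, the class $\pm r(\xi)$ is represented by*
$$\rho=\sum\bigl(\log|g|\,L^{n-1}\,\pi_n\,d\log(1-f)-n\,p_n(f)\,i\,d\arg g\bigr).$$

*(b) The boundary of $\xi$ at $x$ is $\partial_x\xi=\pm n\,\varphi^1(\delta_x\alpha)$ in $K_{2n-1}^{(n)}(k(x))$.*

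*(c) For every holomorphic 1-form $\omega$ on $C(\mathbb C)$,*
$$\pm\int r(\xi)\wedge\bar\omega=2^n\sum\int\log|g|\,L^{n-1}d\log|1-f|\wedge\bar\omega=-\frac{2^nn}{n+1}\int R(\alpha)\wedge\bar\omega .$$

### Previous work and what is new

Part (c) is [dJ00, Theorem 3.4]. Part (b) was proved for $n=2$ in [dJ96] and for $n=3$ in [dJ00, Theorem 4.6]. In both cases it was proved only modulo the boundary of $K_{2n-1}^{(n)}(k)\cup F^*$. For $n=3$, part (a) appears with the corresponding ambiguity in [dJ00, Remark 4.20].

I know of no other proof of Theorem A. Recent applications [Br, BLN] rely on de Jeu's results. Kupers, Rudenko and Sierra [KRS] describe $K_4^{(3)}$ of a field by much deeper methods.

The new contributions are the proof, the removal of the ambiguity in (a) and (b), and their extension to all $n$. De Jeu lifts $\alpha$ explicitly, constructs differential forms with bump functions, controls their indeterminacy by spectral sequences, and integrates over blow-ups. Here Lemma 1 replaces all of these steps.

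Several ideas are borrowed. Our cycle $\kappa$ is a homological version of de Jeu's integration against $d\arg t$. It expresses the real splitting of the logarithm variation, which Beilinson and Deligne [BD] used to interpret single-valued polylogarithms. The use of Borel's theorem and the ideas behind Lemmas 3 and 4 come from [dJ00].

No result proved in [dJ96] or [dJ00] is assumed. The inputs, listed in §2, are also inputs of de Jeu's proof. In particular, we quote Goncharov's theorem for one inclusion in Theorem A, as he does.

## 2. Definitions and quoted results

### 2.1. The construction of [dJ95, §3]

Let $V$ be the spectrum of a field of characteristic zero, or a smooth affine variety over a number field. Let $S$ be a finite set of units $u$ on $V$ such that $1-u$ is a unit. Except in Lemma 4, differences of distinct elements of $S$ are also assumed to be units. Put
$$X=\mathbb P^1_V\setminus\{t=1\},\qquad Y=X\setminus\bigcup_{u\in S}\{t=u\}.$$
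Powers are taken over $V$, and $\square$ denotes the faces $t_\nu=0,\infty$. Homotopy invariance gives $K_l^{(j)}(X^m,\square)\cong K_{l+m}^{(j)}(V)$.

Set $K_{(m)}=K_m^{(m)}(Y^{m-1},\square)$. Localization along $t_\nu=u$ gives maps $\partial_{\nu,u}:K_{(m+1)}\to K_{(m)}$, whose signs we fix in §2.2. For $f\in S$ there are symbols $[f]_m\in K_{(m)}$, pulled back from the universal case $V=\mathbb P^1_{\mathbb Q}\setminus\{0,1,\infty\}$. They satisfy
$$[f]_1=1-f,\qquad \partial_{\nu,f}[f]_{m+1}=[f]_m,\qquad \partial_{\nu,u}[f]_{m+1}=0\quad(u\ne f). \tag{2}$$
Other sign conventions change $[f]_m$ by a sign depending only on $m$.

Let $\mathcal H\subset K_1^{(1)}(Y,\square)$ consist of the elements
$$h=\prod_{u\in S}\Bigl(\frac{t-u}{t-1}\Bigr)^{n_u}\qquad\text{with}\qquad\prod_{u\in S} u^{n_u}=1.$$
Put $T_1=K_{(1)}$ and $D_1=0$. Inductively, let $D_m$ be spanned by products of some $h(t_\nu)$, $h\in\mathcal H$, with an element of $T_{m-1}$ in the other variables. Let $T_m$ be spanned by $D_m$ and the $[f]_m$. For a field, $M_m=\varinjlim_S T_m/D_m$.

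Now take $V=\operatorname{Spec}F$ and $Z=X^n\setminus Y^n$. The smooth locus of $Z$ is a disjoint union of copies of $Y^{n-1}$, indexed by the pairs $(\nu,u)$. By restriction and purity, a class with supports
$$a\in K_{n,Z}^{(n+1)}(X^n,\square)$$
has components $a_{\nu,u}\in K_{(n)}$. We normalize them so that the image of $b\in K_{(n+1)}$ under the connecting map has components $\partial_{\nu,u}b$.

**Definition.** The image $\xi$ of $a$ in $K_n^{(n+1)}(X^n,\square)\cong K_{2n}^{(n+1)}(F)$ is a *lift* of $\alpha$ if all $a_{\nu,u}$ lie in $T_n$ and
$$\sum_{u\in S} a_{\nu,u}\otimes u=\alpha\quad\text{in }M_n(F)\otimes F^*,\qquad \nu=1,\dots,n. \tag{3}$$

This unwinds the definition of $\varphi^2$. De Jeu represents $\alpha$ by an alternating cocycle $(a_{\nu,u})$ in the localization spectral sequence for the strata of $Z$. The edge map extends this cocycle to a class with supports and then forgets the supports. For $n\le3$, the only possible higher differential lands in copies of $K_2^{(1)}(F)=0$, so lifts exist.

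The kernel of $\mathcal M_{(n+1)}(F)\to\widetilde{\mathcal M}_{(n+1)}(F)$ is acyclic in degrees $n$ and $n+1$ [dJ95, Remark 3.23]. Hence
$$H^2(\mathcal M_{(n+1)}(F))\to H^2(\widetilde{\mathcal M}_{(n+1)}(F))\ \text{ is bijective for $n=2$ and surjective for $n=3$.} \tag{4}$$

### 2.2. Formal properties of the regulator

We use the standard formalism of [Be], [Gi] and [dJ95, §2]. Let $V=U$ be an affine open subset of a curve.

Relative real Deligne cohomology of weight $j$ is computed in degree $l$ by pairs $(\Omega,\varepsilon)$ vanishing on $\square$. Here $\Omega$ is a logarithmic $l$-form in the $j$-th step of the Hodge filtration, and $\varepsilon$ is a smooth $\mathbb R(j-1)$-valued $(l-1)$-form. The differential is
$$d(\Omega,\varepsilon)=(d\Omega,\ \pi_{j-1}\Omega-d\varepsilon).$$
Cohomology with supports is computed by the cone of restriction. The regulator commutes with pull-backs, products, the sequences of a pair, localization and purity. The product with the class of a unit $h$ is
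$$\bigl(\Omega\wedge d\log h,\ \ \varepsilon\wedge i\,d\arg h\pm\log|h|\,\pi_j\Omega\bigr). \tag{5}$$

Thus $b\in K_{(m+1)}$ has a regulator $(\Omega_b,\varepsilon_b)$ on $Y^m$. The form $\Omega_b$ is holomorphic, logarithmic, of top degree, and uniquely determined. The form $\varepsilon_b$ is unique up to a relatively exact form, and $d\varepsilon_b=\pi_m\Omega_b$.

Put $\theta_u=d\log\frac{t-u}{t-1}$. By partial fractions, a logarithmic top-degree form on $Y^m$ is a sum of forms
$$\eta\wedge\theta_{u_1}(t_1)\wedge\dots\wedge\theta_{u_m}(t_m),\qquad \eta\text{ a 1-form on }U. \tag{6}$$
In particular $\varepsilon_b$ is closed on every fibre $Y_z^m$.

There are two forgetful operations on pairs: keep $\Omega$, or restrict $\varepsilon$ to a fibre. Under both, localization boundaries become ordinary residues $\operatorname{Res}_{\nu,u}$. We choose the signs as follows. On (6), the residue deletes the factor $\theta_{u_\nu}(t_\nu)$ if $u_\nu=u$, and is zero otherwise. On a fibre, correspondingly, integration over a product cycle whose $\nu$-th factor is a small positive loop $\ell_u$ around $u$ gives $2\pi i$ times the integral of $\operatorname{Res}_{\nu,u}$ over the other factors.

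### 2.3. Polylogarithms

Write $\frac{2x}{e^{2x}-1}=\sum_{j\ge0}\beta_jx^j$, and put
$$\mathcal L_m(z)=\pi_{m-1}\sum_{j=0}^{m-1}\beta_j\log^j|z|\operatorname{Li}_{m-j}(z),$$
$$p_m(z)=(-1)^m(m-1)!\;\pi_{m-1}\sum_{j=0}^{m-1}\frac{(-\log|z|)^j}{j!}\operatorname{Li}_{m-j}(z).$$
These functions are single-valued [Za], and $p_1=-\mathcal L_1=\log|1-z|$. For $m\ge2$, the function $\mathcal L_m$ is continuous on $\mathbb P^1(\mathbb C)$ and satisfies $\mathcal L_m(1/z)=(-1)^{m-1}\mathcal L_m(z)$. At $0$ it is $O(|z|\,|\log|z||^{m-1})$.

Termwise differentiation gives
$$dp_m=\log^{m-1}|z|\;\pi_{m-1}d\log(1-z)-(m-1)\,p_{m-1}\,i\,d\arg z. \tag{7}$$
The identity $e^{-x}=\frac{\sinh x}{x}\cdot\frac{2x}{e^{2x}-1}$ gives
$$p_m=(-1)^m(m-1)!\sum_{0\le2j<m}\frac{\log^{2j}|z|}{(2j+1)!}\,\mathcal L_{m-2j}. \tag{8}$$

### 2.4. Number fields

Let $E$ be a number field and $m\ge2$. By Borel [Bo], $K_{2m}(E)=0$ and $r$ is injective on $K_{2m-1}^{(m)}(E)$. By [dJ95, §§4–5], there is an injection
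$$\varphi^1:\ker\bigl(d|_{\widetilde M_m(E)}\bigr)\hookrightarrow K_{2m-1}^{(m)}(E)$$
such that $r\varphi^1$ is given by $[y]_m\mapsto\pm(m-1)!\,(\mathcal L_m(\sigma y))_{\sigma:E\to\mathbb C}$. This yields the following.

**Vanishing criterion.** An element of $\widetilde M_m(E)$ killed by $d$ and by all $\mathcal L_m\circ\sigma$ is zero.

### 2.5. Goncharov's results

These are used only in §6. The group $B_2(E)$ is defined by the five-term relation
$$\{x\}_2+\{y\}_2+\Bigl\{\frac{1-x}{1-xy}\Bigr\}_2+\{1-xy\}_2+\Bigl\{\frac{1-y}{1-xy}\Bigr\}_2=0. \tag{9}$$
The relations defining $B_3(E)$ are killed by $\{f\}_3\mapsto\{f\}_2\otimes f$ and by all $\mathcal L_3\circ\sigma$ [G95]. We need nothing else about them.

**Goncharov's theorem.** For $n=2,3$ there is a map $K_{2n}^{(n+1)}(C)\to H^2(\Gamma'(C,n+1))$ whose composite with $R$ is a nonzero rational multiple of $r$.

For $n=2$ see [G96, §§2–3]. For $n=3$ see the preprint [G94, Theorems 4.2, 5.3, 5.5], which is de Jeu's source; compare also [GR, Theorem 1.3].

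## 3. The cycle $\kappa$ and the proof of B(a)

For $z\in U(\mathbb C)$, choose a path $\lambda$ from $\infty$ to $0$ in $Y_z$. It determines branches $\log u=\int_\lambda\theta_u$, and hence branches of $\arg u$. Define
$$\boxed{\ \kappa=\lambda-\sum_{u\in S}\frac{\arg u}{2\pi}\,\ell_u\ \in H_1(Y_z,\{0,\infty\};\mathbb R).\ }$$
The $\ell_u$ form a basis of $H_1(Y_z)$, and adding $\ell_u$ to $\lambda$ adds $2\pi$ to $\arg u$. So $\kappa$ does not depend on $\lambda$. It is compatible with pull-back and with enlarging $S$, and
$$\int_\kappa\theta_u=\log|u|. \tag{10}$$

Call a form on $Y^m$ *split* if it is a sum of forms $\eta\wedge\gamma_1(t_1)\wedge\dots\wedge\gamma_m(t_m)$, with $\eta$ a 1-form on $U$ and each $\gamma_\nu$ a closed 1-form on $Y$. The fibre integral of such a term over $c_1\times\dots\times c_m$ is $\eta\prod_\nu\int_{c_\nu}\gamma_\nu$. The forms (6) are split, and so are their real and imaginary parts.

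**Lemma 1.** *Let $\varepsilon$ be a smooth $m$-form on $Y^m$ that vanishes on $\square$ and has $d\varepsilon$ split. Then*
$$d\int_{\kappa^m}\varepsilon=\int_{\kappa^m}d\varepsilon-\sum_{\nu,u}\Bigl(\int_{\kappa^{m-1}}\operatorname{Res}_{\nu,u}\varepsilon\Bigr)\,i\,d\arg u .$$

*Proof.* The form $\varepsilon$ is closed on fibres, so the integrals depend only on homology classes. Locally on $U$, the family $(Y,\{0,\infty\})$ is smoothly trivial, and we may take $\lambda$ and the $\ell_u$ to be constant.

Let $c$ be a product of these cycles. Its boundary lies in $\square$, so Stokes' theorem on the product of a path in $U$ with $c$ gives $d\int_c\varepsilon=\int_cd\varepsilon$. Now expand $\kappa^m$ and apply the Leibniz rule. Differentiating the coefficients of the $\nu$-th factor replaces that factor by $-\sum_u\frac{d\arg u}{2\pi}\ell_u$. Integration over $\ell_u$ is $2\pi i\operatorname{Res}_{\nu,u}$. ∎

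For $b\in K_{(m)}$, define a function and a 1-form on $U(\mathbb C)$ by
$$p(b)=\int_{\kappa^{m-1}}\varepsilon_b,\qquad q(b)=\int_{\kappa^{m-1}}\Omega_b .$$

**Lemma 2.** *The maps $p$ and $q$ vanish on $D_m$. Hence, in the limit over $U$ and $S$, they are defined on $M_m(F)$. Moreover,*
$$q([f]_m)=\log^{m-1}|f|\,d\log(1-f),\qquad p([f]_m)=p_m(f).$$

*Proof.* For $h\in\mathcal H$, (10) gives $\int_\kappa d\log h=0$. Since $\kappa$ is real, also $\int_\kappa d\arg h=0$. The first claim follows from (5), whose last term vanishes on fibres.

For the formulas, it suffices to treat $U=\mathbb P^1\setminus\{0,1,\infty\}$ with $f=z$ and $S=\{z\}$. By (2), (6) and induction,
$$\Omega_{[z]_m}=d\log(1-z)\wedge\theta_z(t_1)\wedge\dots\wedge\theta_z(t_{m-1}).$$
With (10), this gives $q$. By Lemma 1 and (2), the functions $p([z]_m)$ then satisfy the recursion (7). So the differences $e_m=p([z]_m)-p_m$ satisfy
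$$e_1=0,\qquad de_m=-(m-1)\,e_{m-1}\,i\,d\arg z .$$
If $e_{m-1}=0$, then $e_m$ is constant. The next equation says that $e_m\,d\arg z$ is exact on $\mathbb C\setminus\{0,1\}$, which forces $e_m=0$. ∎

**Proof of B(a).** Shrink $U$ so that the class $a$ defining $\xi$ exists over $U$. Choose a smooth real function $\chi$ on $\mathbb P^1(\mathbb C)$ with $\chi(0)=1$ and $\chi(\infty)=0$. Then $\int_\kappa d\chi=1$.

The regulator of the image of $a$ in $K_n^{(n+1)}(X^n,\square)$ has a representative $(0,\Psi)$ with
$$\Psi=\psi\wedge d\chi(t_1)\wedge\dots\wedge d\chi(t_n),$$
where $\psi$ is a closed 1-form representing $\pm r(\xi)\in H^1(U(\mathbb C),\mathbb R(n))$. Indeed, wedging with $d\chi$ is the connecting isomorphism for the pair $(X,\{0,\infty\})$.

In the cone computing cohomology with supports in $Z$, the class $r(a)$ is therefore represented by $(0,\Psi)$ together with a primitive $(\Omega,\varepsilon)$ of its restriction to $Y^n$. Thus $\Omega$ is a holomorphic logarithmic top-degree form, and
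$$\Psi=\pi_n\Omega-d\varepsilon\quad\text{on }Y^n. \tag{11}$$

Both forgetful operations of §2.2 kill $(0,\Psi)$, since $\Psi$ vanishes on fibres. They therefore send $r(a)$ to the images of $\Omega$ and of $\varepsilon|_{Y_z^n}$ under the connecting maps. Taking components along $t_\nu=u$ gives
$$\operatorname{Res}_{\nu,u}\Omega=\Omega_{a_{\nu,u}},\qquad \operatorname{Res}_{\nu,u}\varepsilon=\varepsilon_{a_{\nu,u}},$$
the second equality holding in the relative cohomology of each fibre. In particular, by (6),
$$\Omega=\sum_{u\in S}\Omega_{a_{n,u}}\wedge\theta_u(t_n).$$

By (11), $d\varepsilon$ is split. Integrate (11) over $\kappa^n$, using (10) and Lemma 1:
$$\psi=\sum_{u}\log|u|\;\pi_nq(a_{n,u})-\sum_{\nu=1}^n\sum_{u}p(a_{\nu,u})\,i\,d\arg u-d\int_{\kappa^n}\varepsilon .$$
By (3) and Lemma 2, the right side is $\rho-d\int_{\kappa^n}\varepsilon$. ∎

## 4. The boundary: proof of B(b)

We first record a consequence of the cocycle condition. By Lemma 2 and iteration of $d$, the assignment
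$$[f]_l\mapsto p_m(f)\log^{l-m}|f|$$
is well defined on $M_l(F)$ for $1\le m\le l$. Since the relations (8) are triangular, the same holds with $\mathcal L_m$ in place of $p_m$. Applying these maps to (1) gives, for $1\le m<n$,
$$\sum\Phi(f)\,L^{n-m}\,\tau(g)=\sum\Phi(f)\,L^{n-m-1}\log|g|\;\tau(f). \tag{12}$$
Here $\Phi$ is $p_m$ or $\mathcal L_m$, and $\tau$ is $d\log|\cdot|$ or $d\arg$.

Fix a closed point $x$ and a uniformizer $\varpi$. Write $v=\operatorname{ord}_x$ and $g^\circ=(g\varpi^{-v(g)})(x)$. Checking the cases $f(x)=0,1,\infty$ gives
$$d[f(x)]_2=(1-f)^\circ\wedge f^\circ,\qquad d[f(x)]_m=[f(x)]_{m-1}\otimes f^\circ\quad(m\ge3), \tag{13}$$
$$\bigl(f^{v(1-f)}(1-f)^{-v(f)}\bigr)(x)=\pm1,\qquad v(f)\,[f(x)]_m=0\quad(m\ge2). \tag{14}$$

**Lemma 3.** *For $m\ge2$, the rule $[f]_m\mapsto[f(x)]_m$ defines a map $\widetilde M_m(F)\to\widetilde M_m(k(x))$. Thus $\delta_x$ is well defined. It kills coboundaries, and $d\delta_x\alpha=0$ for every cocycle $\alpha$.*

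*Proof.* Take a linear relation among symbols in $M_m(F)$. Its specialization is killed by $d$, by (13) and induction on $m$. The corresponding combination of the functions $\mathcal L_m(f)$ vanishes on a Zariski open set. By continuity it vanishes at all complex points over $x$. The vanishing criterion shows that the specialization is zero. The inversion relations specialize to inversion relations, and (14) shows that $\delta_x$ kills coboundaries.

For $n\ge3$, apply specialization tensored with $f\wedge g\mapsto(f^\circ)^{v(g)}(g^\circ)^{-v(f)}$ to (1). For $n=2$, apply
$$e\otimes f\wedge g\mapsto v(e)\,f^\circ\wedge g^\circ-v(f)\,e^\circ\wedge g^\circ+v(g)\,e^\circ\wedge f^\circ .$$
In both cases, (13) and (14) identify the result with $d\delta_x\alpha$. ∎

**Proof of B(b).** An embedding $\sigma:k(x)\to\mathbb C$ is a point of $C(\mathbb C)$. Let $w$ be a local coordinate there. By (a), the $\sigma$-component of $r(\partial_x\xi)$ is $\pm\frac1{2\pi i}\oint_{|w|=s}\rho$ for all small $s$. We let $s\to0$.

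On this circle, every $h\in F^*$ satisfies
$$\log|h|=O(|\log s|),\qquad d\log|h|=O(s)\,d\arg w,\qquad d\arg h=(v(h)+O(s))\,d\arg w .$$
Substitute (8) into $\rho$, and apply (12) to the terms containing $\mathcal L_m$ with $m<n$. This writes $\rho$ as
$$(-1)^{n-1}n!\sum\mathcal L_n(f)\,i\,d\arg g$$
plus a linear combination of terms of three kinds. Each is $O(s|\log s|^N)\,d\arg w$ on the circle, for some $N$:

1. $\mathcal L_m(f)\,L^{n-m-1}\log|g|\,d\arg f$, with $2\le m<n$. If $v(f)=0$, use the estimate for $d\arg f$. Otherwise use the decay of $\mathcal L_m$ at $0$ and $\infty$.
2. For even $n$, the term $\log|g|\,L^{n-1}d\log|1-f|$. Use the estimate for $d\log|1-f|$.
3. For odd $n$, the term $\log|g|\,L^{n-2}\bigl(L\,d\arg(1-f)-\log|1-f|\,d\arg f\bigr)$. Use that $v(1-f)L-v(f)\log|1-f|=O(s)$, by (14).

So these terms contribute nothing in the limit. Since $\mathcal L_n$ is continuous,
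$$r(\partial_x\xi)_\sigma=\pm n!\sum v(g)\,\mathcal L_n(\sigma f(x))=\pm n\cdot r(\varphi^1(\delta_x\alpha))_\sigma .$$
The sign does not depend on $\sigma$. Borel's injectivity theorem now gives (b). ∎

## 5. The regulator integral: proof of B(c)

Call a 1-form on $U(\mathbb C)$ *moderate* if its coefficients are $O(|w|^{-1}|\log|w||^N)$ at each puncture. If $d\phi$ is moderate, integration along radii gives $\phi=O(|\log|w||^{N+1})$. Stokes' theorem then gives $\int d\phi\wedge\bar\omega=0$.

Consequently $\int r(\xi)\wedge\bar\omega$ may be defined using any moderate representative, and it is the usual pairing when $\xi$ comes from $C$. We use the representative $\rho$. Put
$$I=\sum\int\log|g|\,L^{n-1}d\log|1-f|\wedge\bar\omega,\qquad A_m=\sum\int p_m(f)\,L^{n-m}\,d\log|g|\wedge\bar\omega .$$
For every $h\in F^*$ we have $i\,d\arg h\wedge\bar\omega=d\log|h|\wedge\bar\omega$. Hence
$$\int\rho\wedge\bar\omega=I-nA_n .$$

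Apply Stokes' theorem to $\phi=\sum p_m(f)L^{n-m}\log|g|$. By (7) and (12), with $A_0=0$,
$$(n-m+1)A_m-(m-1)A_{m-1}=-I\qquad(1\le m\le n). \tag{15}$$
Multiplying by $\binom n{m-1}$ turns this into
$$m\binom nmA_m-(m-1)\binom n{m-1}A_{m-1}=-\binom n{m-1}I .$$
Summing over $m$ gives $nA_n=-(2^n-1)I$. Therefore $\int\rho\wedge\bar\omega=2^nI$.

Finally, (12) and (15) with $m=1$ give
$$\int R(\alpha)\wedge\bar\omega=A_1-I=-\frac{n+1}{n}\,I .$$
This completes the proof of Theorem B. ∎

## 6. Proof of Theorem A

**Lemma 4.** *For every field $E$ of characteristic zero, $\{f\}_2\mapsto[f]_2$ defines a map $B_2(E)\to\widetilde M_2(E)$.*

*Proof.* Let $V\subset\mathbb A^2_{\mathbb Q}$ be a nonempty affine open set, and take $S$ as in §2.1, now allowing the sections to meet. We claim that
$$\sum_{f\in S}c_f\,(1-f)\otimes f=0\quad\Longrightarrow\quad\sum_{f\in S}c_f\,[f(z)]_2=0\ \text{ in }M_2(E)\text{ for every }z\in V(E).$$

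Write $1-f=\prod_lw_l^{e_{fl}}$ with multiplicatively independent units $w_l$. The hypothesis says that each
$$h_l=\prod_{f\in S}\Bigl(\frac{t-f}{t-1}\Bigr)^{c_fe_{fl}}$$
lies in $\mathcal H$. The class
$$b=\sum_{f\in S}c_f[f]_2-\sum_lw_l\cup h_l\in K_2^{(2)}(Y,\square)$$
has zero boundary at the generic points of $X\setminus Y$.

We use the coniveau spectral sequence with weights [So, Théorème 4], noting that $X\setminus Y$ is disjoint from $\square$. A point of codimension $e\ge2$ contributes $K_1^{(2-e)}$ of its residue field to the boundary, and this group is zero. So $b$ comes from $K_2^{(2)}(X,\square)\cong K_3^{(2)}(V)$. Similarly, since $K_2^{(1)}$ and $K_2^{(0)}$ of fields vanish, $K_3^{(2)}(V)$ is a quotient of $K_3^{(2)}(\mathbb A^2_{\mathbb Q})=K_3^{(2)}(\mathbb Q)=0$. Hence $b=0$. Pulling back along $z$ and reducing modulo $D_2$ proves the claim.

Put $\langle f\rangle=[f]_2+[1/f]_2$, so that $d\langle f\rangle=f\otimes f$. On $x(1-x)\ne0$, the claim applies to
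$$[x]_2+[1-x]_2-\langle x\rangle-\langle1-x\rangle+\langle x/(x-1)\rangle .$$
Thus $[x]_2+[1-x]_2=0$ in $\widetilde M_2(E)$.

Let $f_1,\dots,f_5$ be the arguments in (9). They satisfy $\sum_{l=1}^5(1-f_l)\wedge f_l=0$. So the claim applies to $\sum_{l=1}^5([f_l]_2-[1-f_l]_2)$ on $xy(1-x)(1-y)(1-xy)\ne0$. Together with the previous relation, this gives (9) in $\widetilde M_2(E)$. ∎

**Proof of Theorem A.** First, $R$ is well defined on all three cohomology groups. It factors through the iterated differential
$$[f]_n\otimes g\mapsto((1-f)\wedge f)\otimes f^{\otimes(n-2)}\otimes g .$$
It vanishes on a coboundary $[f]_n\otimes f$ by §5, since in that case $\rho=dp_{n+1}(f)$ by (7).

Next, Lemma 4, §2.5 and the vanishing criterion give a map $B_3(k(x))\to\widetilde M_3(k(x))$ for each $x$. Together with Lemma 4 for $F$ and for $k(x)$, this shows that replacing braces by brackets turns a degree-two cocycle of $\Gamma'(C,n+1)$ into one of $\widetilde{\mathcal M}_{(n+1)}(C)$. The value of $R$ is unchanged. With Goncharov's theorem and (4), we obtain
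$$r\bigl(K_{2n}^{(n+1)}(C)\bigr)\subset R\bigl(H^2(\Gamma'(C,n+1))\bigr)\subset R\bigl(H^2(\widetilde{\mathcal M}_{(n+1)}(C))\bigr)=R\bigl(H^2(\mathcal M_{(n+1)}(C))\bigr).$$

Conversely, let $\alpha$ represent a class in $H^2(\mathcal M_{(n+1)}(C))$. Since $n\le3$, it has a lift $\xi$. By B(b), all $\partial_x\xi$ vanish. The localization sequence
$$0\to K_{2n}^{(n+1)}(C)\to K_{2n}^{(n+1)}(F)\to\bigoplus_xK_{2n-1}^{(n)}(k(x))$$
shows that $\xi\in K_{2n}^{(n+1)}(C)$. By B(c),
$$R(\alpha)=r\Bigl(\pm\frac{n+1}{2^nn}\,\xi\Bigr).$$
Hence all the inclusions are equalities. ∎

The proof also shows that $\varphi^2$ itself carries $H^2(\mathcal M_{(n+1)}(C))$ into the $K$-theory of $C$. The corrections by elements of $K_{2n-1}^{(n)}(k)\cup F^*$ in [dJ00, Corollaries 4.5 and 4.9] are therefore unnecessary. For $n=2$, the chain of maps in [dJ00, Theorem 5.4] sharpens to
$$K_4^{(3)}(C)\to H^2(\Gamma'(C,3))\to H^2(\widetilde{\mathcal M}_{(3)}(C))\to K_4^{(3)}(C).$$
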